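\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\x}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\st}{\mathsf t}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
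\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization with arbitrary measurable coefficients]{Homogenization of elliptic systems with arbitrary measurable coefficients: Operator error estimates of power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO\subset\R^d$ be a bounded Lipschitz domain, and let $A_D=b(\D)^*g(\x)b(\D)$ be a matrix strongly elliptic operator in $\cO$ with the Dirichlet condition. The coefficient $g$ is measurable, bounded, and uniformly positive definite. No periodicity, stationarity, or separation of scales is assumed. We prove that for every $\eps>0$ there is an effective coefficient, constant on the cubes of a grid of step $\eps$, such that the resolvents of the two operators differ by $O(\eps^\delta)$ in the $L_2(\cO)$-operator norm. The exponent $\delta>0$ and the constant are the same for all $g$ with given ellipticity bounds, and these bounds have to be relaxed only by an arbitrarily small margin. The effective coefficient is independent of the domain and of the spectral parameter $\zeta$. The estimates are two-parametric (in $\eps$ and $\zeta$), and the fluxes are approximated as well. This gives a rate in the compactness theorem for $H$-convergence.
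\end{abstract}
\maketitle

\section*{Introduction}

This paper deals with error estimates in homogenization of elliptic differential operators. For the qualitative theory we refer to \cite{MT,Al,Mi}.

\subsection{Statement of the problem}
Let $b(\D)=\sum_{j=1}^d b_jD_j$ be a first order operator with constant $(m\times n)$-matrix coefficients and injective symbol. Fix $0<\mu_1<\mu_2$, and let $\cM=\cM(\mu_1,\mu_2)$ be the set of Hermitian $(m\times m)$-matrices with spectrum in $[\mu_1,\mu_2]$. Given a measurable function $g:\R^d\to\cM$ and a bounded Lipschitz domain $\cO$, consider the operator
\begin{equation}\label{0.1}
A_D=b(\D)^*g(\x)b(\D)
\end{equation}
in $L_2(\cO;\C^n)$ with the Dirichlet condition. The operators of acoustics and of elasticity theory have this form.

The aim of homogenization is to replace $g$ by a simpler coefficient at the price of a small change in the solutions. A general $g$ may oscillate on all scales, differently at different points, so a constant effective matrix is not available. Its natural substitute is a function $\wh g$ that is constant on each cube of a grid of step $\eps$. Let $\wh A_D=b(\D)^*\wh g(\x)b(\D)$. We ask how small the quantity
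\begin{equation}\label{0.2}
\sup_{g}\,\inf_{\wh g}\,\|A_D^{-1}-\wh A_D^{-1}\|_{L_2(\cO)\to L_2(\cO)}
\end{equation}
is, when $\wh g$ obeys fixed ellipticity bounds, no tighter than those for $g$. The compactness theorem of Spagnolo \cite{Sp} and of Murat and Tartar \cite{MT} shows that \eqref{0.2} tends to zero with $\eps$, but it gives no rate. For $d=1$ and $b(\D)=D$, the harmonic means of $g$ over the cells give the error $O(\eps)$. For $d\ge2$ no such formula is available.

\subsection{A survey of known error estimates}
For periodic coefficients $g(\x/\eps)$ in $\R^d$, Birman and Suslina \cite{BSu} proved that the resolvent converges in the operator norm with the sharp rate $O(\eps)$. Another approach to such \emph{operator error estimates} is due to Zhikov and Pastukhova; see \cite{ZhPas}. In smooth bounded domains the same rate was obtained by Griso \cite{Gr}, by Kenig, Lin, and Shen \cite{KLS}, and by Suslina \cite{Su}. Meshkova and Suslina \cite{MSu}, whose paper is our starting point, treated the Dirichlet problem for periodic operators \eqref{0.1} with lower order terms. They proved the two-parametric bound $C(\phi)\eps|\zeta|^{-1/2}$ for the difference of the resolvents, where $|\zeta|\ge1$ and $\phi=\arg\zeta$.

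Periodicity has since been weakened in several directions. We mention locally periodic and piecewise locally periodic coefficients \cite{Se1,Se2}, coefficients with infinitely many scales \cite{SXZ}, quasiperiodic coefficients \cite{NWXZ}, and random coefficients with mixing properties \cite{AKM}. In each of these theories the rate comes from the structure imposed on $g$.

Arbitrary bounded coefficients are the subject of numerical homogenization; see \cite{OZ,BO,BaL,MP} and the survey \cite{AHP}. There one constructs finite-dimensional spaces, adapted to $g$, which approximate the solutions very accurately. However, the reduced model is in general not a differential operator of the form \eqref{0.1} with a simple coefficient. The work closest to our question is that of Gallistl and Peterseim \cite{GP}. They derive a nonlocal effective model and compress it to a piecewise constant tensor. The error bound for this tensor contains an a posteriori indicator, whose smallness is not guaranteed for a general $g$. Similarly, the coarse-graining method \cite{AS,AK} controls the error by certain additivity defects. For a general $g$, the pigeonhole principle makes these defects small at some scale, but only by a negative power of $|\log\eps|$.

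We are not aware of any earlier power bound for \eqref{0.2} with $d\ge2$, even in the scalar case.

\subsection{Main results}
Fix an arbitrarily small $\eta\in(0,\mu_1)$. We prove that there are $C$ and $\delta>0$ such that for \emph{every} measurable $g:\R^d\to\cM$ and every $\eps\in(0,1]$ one can find $\wh g$, constant on the cubes of step $\eps$ and taking values in $\cM(\mu_1-\eta,\mu_2+\eta)$, for which
\begin{equation}\label{0.3}
\|A_D^{-1}-\wh A_D^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le C\eps^{\delta/2}.
\end{equation}
More precisely, the construction is carried out independently in blocks of any prescribed size $r=2^j\eps\le1$, and
\begin{equation}\label{0.4}
\|(A_D-\zeta I)^{-1}-(\wh A_D-\zeta I)^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le C(\phi)(\eps/r)^\delta\bigl(|\zeta|^{-1}+r^2\bigr),\quad \zeta\in\C\setminus\R_+.
\end{equation}
The same $\wh g$ serves for all $\cO$ and all $\zeta$, and it reproduces the fluxes too (Theorem~\ref{th main}). Thus, operator error estimates of power order do not require any structure of the medium.

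The values of $\wh g$ can be confined to any sufficiently rich set of materials. For instance, every anisotropic conductor is imitated, with a power error, by a medium whose $\eps$-cells are filled with two fixed isotropic materials (Corollary~\ref{cor two}).

We point out the limitations. The exponent $\delta$ comes from a compactness argument, and we do not compute it. The error cannot be $o(\eps)$ (Proposition~\ref{prop lower}), but the best exponent is unknown. We do not know whether $\eta=0$ is allowed. Finally, the proof establishes the existence of $\wh g$ and is not meant as an efficient algorithm.

\subsection{Method}
When $g$ is replaced by a constant in a small cube, the error is proportional to the energy stored in that cube, and in general the factor cannot be expected to be as small as a power of $\eps$. So we do not make the individual errors small. We use the margin $\eta$ to make them cancel.

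The first and main step concerns a single linear functional $\cF$ of the solution operator. We show that $g$ can be made piecewise constant in a cube so that $\cF$ increases at most by a power of the relative mesh size. This rests on an alternative. Every cube contains a subcube of comparable size in which either a replacement of $g$ does not increase $\cF$ at all, or the sensitivity of $\cF$ to the coefficient is a small fraction of its average. In the second step we treat the cubes one at a time, taking for $\cF$ the scalar product with the error accumulated so far. Then the errors add up almost as if they were orthogonal. In the third step we localize the result and pass to a domain.

Several tools are classical: the Lippmann--Schwinger form of the equation (see \cite{Mi}), higher integrability \cite{Me}, compensated compactness \cite{MT}, and Krein's extension theorem \cite{Kr}. The selection of a scale by the pigeonhole principle is in the spirit of \cite{AS}. The second step follows the idea of greedy approximation in a Hilbert space \cite{J}; compare also the selection procedure of \cite{BSS}. The alternative of the first step and its iteration appear to be new.

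\subsection{Plan of the paper}
There are nine sections. Section~\ref{s1} describes the problem in $\R^d$. The main results are stated in Section~\ref{s2}. Section~\ref{s3} collects auxiliary statements. The alternative is proved in Section~\ref{s4} and iterated in Section~\ref{s5}. The effective coefficient is constructed in Section~\ref{s6}, and the proofs of the main theorems are completed in Section~\ref{s7}. Special cases and applications are given in Sections~\ref{s8} and~\ref{s9}.

\subsection{Notation}
We write $\D=-i\nabla$ and $\R_+=[0,\infty)$. The inner products in $\C^m$ and in $L_2$ are denoted by $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. We put $\|\cdot\|_U=\|\cdot\|_{L_2(U)}$ and omit $U$ if $U=\R^d$. The squared $L_2$- or $H^s$-norm of a matrix-valued function is the sum of the squared norms of its columns. The trace class and the Hilbert--Schmidt class are $\fS_1$ and $\fS_2$. The indicator of a set $U$ is $\chi_U$, and its measure is $|U|$.

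Cubes are open, with edges parallel to the axes; $tQ$ is the concentric dilation of $Q$, and $\square=(0,1)^d$. The \emph{subcubes of $Q$ of generation $j$} are the $2^{jd}$ cubes obtained by bisecting the edges $j$ times. For a family $\fF$ of disjoint cubes, $|\fF|$ is their total volume. The letter $C$ stands for various constants.

\section{The problem in $\R^d$}\label{s1}

\subsection{Potential and solenoidal fields}
Let $b(\bxi)=\sum_j b_j\xi_j$. We assume that
\begin{equation}\label{1.1}
\alpha_0|\bxi|^2\mathbf 1_n\le L(\bxi):=b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\mathbf 1_n,\quad\bxi\in\R^d,\quad \alpha_0>0.
\end{equation}
Hence, $\alpha_0\|\D u\|^2\le\|b(\D)u\|^2$ for $u\in H^1(\R^d;\C^n)$. Let $\Pi$ be the Fourier multiplier with the symbol $\Pi(\bxi)=b(\bxi)L(\bxi)^{-1}b(\bxi)^*$. It is the orthogonal projection of $L_2(\R^d;\C^m)$ onto the closure of $b(\D)H^1(\R^d;\C^n)$. It commutes with translations and dilations, and its kernel is $O(|\x|^{-d})$ away from the origin. The matrix
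\[
b^\perp(\bxi):=\det L(\bxi)\,(\mathbf 1_m-\Pi(\bxi))
\]
is a homogeneous polynomial of degree $2n$, and $b^\perp(\bxi)b(\bxi)=0$. We note that
\begin{equation}\label{1.2}
|\mathbf 1_m-\Pi(\bxi)|\le1,\qquad |\Pi(\bxi)z|\le\alpha_0^{-1/2}|\bxi|^{-1}|b(\bxi)^*z|,\quad z\in\C^m.
\end{equation}

\subsection{The operators $\sR$, $\sG$, and $\sT$}
Fix $\kappa\in(0,1)$. A measurable Hermitian matrix-valued function $g$ on $\R^d$ is called \emph{admissible} if $|g(\x)-\mathbf 1|\le\kappa$. By the Mikhlin and Riesz--Thorin theorems, we can fix $p>2$ such that $\kappa\|\Pi\|_{L_p\to L_p}<1$ and $H^1(\R^d)\subset L_p(\R^d)$. Put $\tau:=1-2/p\in(0,1)$.

For an admissible $g$, let
\[
\sR[g]:=(I-\Pi+\Pi g)^{-1}=(I+\Pi(g-\mathbf 1))^{-1},\quad \sG[g]:=\sR[g]\Pi,\quad \sT[g]:=(g-\mathbf 1)\sR[g].
\]
The Neumann series shows that these operators are bounded in $L_2$ and in $L_p$ uniformly in $g$, and that $\sG[g]$ and $\sT[g]$ are selfadjoint in $L_2$. Also,
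\begin{equation}\label{1.3}
\sG[g]gY=Y\quad\text{if }\ \Pi Y=Y.
\end{equation}
Let $\wt g$ be another admissible function, and let $w=\wt g-g$. The resolvent identity gives
\begin{gather}
\sR[\wt g]=(I-\sG[\wt g]w)\sR[g],\label{1.4}\\
\sT[\wt g]-\sT[g]=\sR[\wt g]^*w\sR[g]=\sR[g]^*\,\st\,\sR[g],\qquad \st:=w-w\sG[\wt g]w.\label{1.5}
\end{gather}
We have $\|\st\|\le C$. If $w=0$ outside $U$, then $\st=\chi_U\st\chi_U$.

\subsection{Local properties of solutions}
Let $U$ be open. A function $E\in L_2(U;\C^m)$ is called a \emph{$g$-field in $U$} if
\[
b^\perp(\D)E=0,\qquad b(\D)^*gE=0\quad\text{in }U.
\]
If $f\in L_2(\R^d;\C^m)$ is constant in $U$, then $E=\sR[g]f$ is a $g$-field in $U$. Indeed, $(I-\Pi)(E-f)=0$ and $\Pi(gE-f)=0$.

\begin{lemma}\label{lem loc}
Let $\varphi,\varphi_1\in C_0^\infty(U)$, and let $\varphi_1=1$ near $\operatorname{supp}\varphi$. Suppose that $E,J\in L_2(U;\C^m)$ satisfy $b^\perp(\D)E=0$ and $b(\D)^*J=0$ in $U$. Then for $s=0,1$
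\[
\|(I-\Pi)\varphi E\|_{H^s}\le C_\varphi\|\varphi_1E\|_{H^{s-1}},\qquad \|\Pi\varphi J\|_{H^s}\le C_\varphi\|\varphi_1J\|_{H^{s-1}}.
\]
\end{lemma}

\begin{proof}
The contribution of the frequencies $|\bxi|\le1$ is controlled by $\|\varphi E\|_{H^{s-1}}$ and $\|\varphi J\|_{H^{s-1}}$. Next, $b^\perp(\D)\varphi E=[b^\perp(\D),\varphi]\varphi_1E$, and the commutator has order $2n-1$. Therefore, $\|b^\perp(\D)\varphi E\|_{H^{s-2n}}\le C_\varphi\|\varphi_1E\|_{H^{s-1}}$. Since $\det L(\bxi)\ge\alpha_0^n|\bxi|^{2n}$, this gives the first estimate for $|\bxi|\ge1$. The second one follows in the same way from \eqref{1.2} and the identity $b(\D)^*\varphi J=[b(\D)^*,\varphi]\varphi_1J$.
\end{proof}

\begin{corollary}\label{cor CM}
Let $g$ be admissible. If $E$ is a $g$-field in $U$, and $\varphi,\varphi_1$ are as above, then
\begin{equation}\label{1.6}
\|\varphi E\|\le C_\varphi\bigl(\|\varphi_1E\|_{H^{-1}}+\|\varphi_1gE\|_{H^{-1}}\bigr).
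\end{equation}
If $E$ is a $g$-field in $3Q$, where $Q$ is a cube, then for every measurable $V\subset2Q$
\begin{equation}\label{1.7}
\|E\|_V^2\le C(|V|/|Q|)^\tau\|E\|^2_{3Q}.
\end{equation}
\end{corollary}

\begin{proof}
We have $\varphi E=\sR[g]f$ with $f=(I-\Pi)\varphi E+\Pi\varphi gE$. Lemma~\ref{lem loc} with $s=0$ yields \eqref{1.6}. To prove \eqref{1.7}, we may assume that $|Q|=1$. Take $\varphi=1$ on $2Q$ and $s=1$. Then $\|\varphi E\|_{L_p}\le C\|f\|_{H^1}\le C\|E\|_{3Q}$, and it remains to use the H\"older inequality.
\end{proof}

Throughout the paper, $R_0:=(3/8,1/2)^d$. This is a subcube of $\square$ of generation $3$, and the closure of $3R_0$ lies in $\square$.

\begin{lemma}\label{lem dc}
Let $g_k$ be admissible, let $E_k$ be a $g_k$-field in $\square$, and let $J_k=g_kE_k$. Suppose that $E_k$ and $J_k$ converge weakly in $L_2(\square)$ to constant vectors $E^\circ$ and $J^\circ$. Then
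\begin{equation}\label{1.8}
\|(I-\Pi)\chi_{R_0}(E_k-E^\circ)\|\to0,\qquad\|\Pi\chi_{R_0}(J_k-J^\circ)\|\to0.
\end{equation}
If $E_k'$ is another such sequence (for other admissible coefficients), with the limit $E'^\circ$, then
\begin{equation}\label{1.9}
\int_{R_0}\langle J_k,E_k'\rangle\,d\x\to|R_0|\langle J^\circ,E'^\circ\rangle.
\end{equation}
\end{lemma}

\begin{proof}
With $\varphi\in C_0^\infty(R_0)$ in place of $\chi_{R_0}$, relations \eqref{1.8} follow from Lemma~\ref{lem loc} with $s=0$ and the Rellich theorem. By \eqref{1.7}, the functions $|E_k|^2$ and $|J_k|^2$ are uniformly integrable on $R_0$. So we may let $\varphi$ increase to $\chi_{R_0}$. By \eqref{1.8}, the inner product of $\chi_{R_0}(J_k-J^\circ)$ and $\chi_{R_0}(E_k'-E'^\circ)$ tends to zero, which gives \eqref{1.9}.
\end{proof}

\subsection{The effective matrix of a periodic medium}\label{ss per}
Let $g_\#$ be a $\Z^d$-periodic, bounded, and uniformly positive definite matrix-valued function. For $e\in\C^m$, let $E_\#=e+b(\D)v$, where $v$ is a periodic solution of the equation $b(\D)^*g_\#(e+b(\D)v)=0$. The effective matrix $g_\#^0$ is defined by $g^0_\#e=\int_\square g_\#E_\#\,d\x$. The function $E_\#(2^k\x)$ is a $g_\#(2^k\x)$-field in $\R^d$. As $k\to\infty$, it converges weakly in $L_2(\square)$ to $e$, and its flux converges weakly to $g_\#^0e$.

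\section{Statement of the problem. Main results}\label{s2}

\subsection{Statement of the problem}
Let $\cO$ be either a bounded Lipschitz domain or the whole space $\R^d$. For a measurable $g:\R^d\to\cM$, the selfadjoint operator $A_D$ in $L_2(\cO;\C^n)$ is generated by the form $(g\,b(\D)u,b(\D)u)$ on $H^1_0(\cO;\C^n)$. The operator $\wh A_D$ corresponds to a coefficient $\wh g$ in the same way.

Let $\cK$ be a compact set of positive definite Hermitian $(m\times m)$-matrices. It describes the materials from which $\wh g$ will be built. A \emph{pattern} is a $\Z^d$-periodic function $g_\#$ with values in $\cK$ that is constant on the subcubes of $\square$ of some generation. Let $G(\cK)$ be the closure of the set of effective matrices of all patterns.

\begin{condition}\label{cond}
There is $\eta\in(0,\mu_1)$ such that $\cM(\mu_1-\eta,\mu_2+\eta)\subset G(\cK)$.
\end{condition}

Since $\cK\subset G(\cK)$, this condition holds for the basic example $\cK=\cM(\mu_1-\eta,\mu_2+\eta)$. We refer to
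\begin{equation}\label{data}
d,\quad b(\D),\quad\mu_1,\quad\mu_2,\quad\cK
\end{equation}
as the \emph{problem data}.

Let $0<\eps\le r\le1$, where $r/\eps$ is a power of $2$. The cubes $\eps(z+\square)$ and $r(z+\square)$, $z\in\Z^d$, are called \emph{cells} and \emph{blocks}, respectively. For $\zeta=|\zeta|e^{i\phi}\in\C\setminus\R_+$ we put, as in \cite{MSu}, $c(\phi)=|\sin\phi|^{-1}$ if $\re\zeta>0$, and $c(\phi)=1$ otherwise.

\subsection{Formulation of the results}

\begin{theorem}\label{th main}
Let Condition~\textup{\ref{cond}} hold, and let $\eps$ and $r$ be as above. For every measurable $g:\R^d\to\cM$ there exists a function $\wh g:\R^d\to\cK$ which is constant on each cell, is determined in each block by the restriction of $g$ to that block, and has the following property. For every domain $\cO$ as above and every $\zeta\in\C\setminus\R_+$,
\begin{equation}\label{2.2}
\|(A_D-\zeta I)^{-1}-(\wh A_D-\zeta I)^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le Cc(\phi)^2(\eps/r)^\delta\bigl(|\zeta|^{-1}+r^2\bigr).
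\end{equation}
The fluxes satisfy
\begin{multline}\label{2.3}
\|g\,b(\D)(A_D-\zeta I)^{-1}-\wh g\,b(\D)(\wh A_D-\zeta I)^{-1}\|_{L_2(\cO)\to H^{-1}(\cO)}\\
\le Cc(\phi)^2(\eps/r)^\delta|\zeta|^{-1/2}\bigl(1+r^2|\zeta|\bigr).
\end{multline}
The constants $C$ and $\delta\in(0,1]$ depend only on the problem data \eqref{data} and the domain $\cO$.
\end{theorem}

\begin{corollary}\label{cor main}
Let $0<\eps\le1$, and take $r\in(\sqrt\eps/2,\sqrt\eps]$ in Theorem~\textup{\ref{th main}}. Then for $|\zeta|\ge1$ the left-hand side of \eqref{2.2} does not exceed $Cc(\phi)^2\eps^{\delta/2}|\zeta|^{-1/2}$. If $\cO$ is bounded, then \eqref{0.3} holds.
\end{corollary}

Both results follow from a bilinear estimate. We call $(u,h,F)$ a \emph{$g$-triple} if $u\in H_0^1(\cO;\C^n)$, $h\in H^1(\R^d;\C^m)$, $F\in L_2(\cO;\C^n)$, and the field $E:=h+b(\D)u$ satisfies $b(\D)^*gE=F$ in $\cO$. We extend $u$ and $F$ by zero and put
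\begin{equation}\label{2.4}
\cN(U)^2:=\|\D u\|_U^2+\|h\|_U^2+r^2\|\D h\|_U^2+r^2\|F\|_U^2,\qquad\cN:=\cN(\R^d).
\end{equation}

\begin{theorem}\label{th bil}
Under Condition~\textup{\ref{cond}}, there exists $\wh g:\R^d\to\cK$, constant on each cell and determined in each block by the restriction of $g$ to that block, such that for every $\cO$, every $g$-triple $(u,h,F)$, and every $\wh g$-triple $(u',h',F')$
\begin{equation}\label{2.5}
\Bigl|\int_\cO\langle(\wh g-g)E,E'\rangle\,d\x\Bigr|\le C(\eps/r)^\delta\,\cN\cN'.
\end{equation}
Here $E'$ and $\cN'$ refer to the second triple. The constants $C$ and $\delta\in(0,1]$ depend only on the problem data and $\cO$.
\end{theorem}

\begin{remark}\label{rem real}\rm
If the matrices $b_j$ are real, then $\Pi$ preserves real functions. In this case $\cM$ and $\cK$ may be understood everywhere, including Condition~\ref{cond}, as sets of real symmetric matrices. The arguments of Sections~\ref{s3}--\ref{s5} and of Subsection~\ref{ss acc} are then carried out in $L_2(\R^d;\R^m)$, and the resulting operator bound \eqref{6.1} extends to complex functions.
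\end{remark}

Multiplying all matrices by a positive number, we may assume that $|a-\mathbf 1|\le\kappa<1$ for all $a\in\cM\cup\cK$. We do so in Sections~\ref{s3}--\ref{s7}. Then all coefficients occurring there are admissible.

\section{Auxiliary statements}\label{s3}

\subsection{Test operators}
A \emph{test operator} is a selfadjoint operator $\Sigma$ of finite rank in $L_2(\R^d;\C^m)$. We say that $\Sigma$ is \emph{flat in $U$} if every function in its range is constant in $U$. Given $\Sigma$, put
\[
\cF(g):=\Tr\Sigma\sT[g],\qquad P[g]:=\sR[g]\Sigma\sR[g]^*,\qquad\nu_g(U):=\|\chi_UP[g]\chi_U\|_{\fS_1}.
\]
By \eqref{1.5},
\begin{equation}\label{3.1}
\cF(\wt g)-\cF(g)=\Tr P[g]\st.
\end{equation}
By the spectral theorem, the operator $\chi_UP[g]\chi_U$ has a kernel of the form
\begin{equation}\label{3.2}
\bE(\x)\bS\bE(\mathbf y)^*,\qquad|\bS|\le1,\qquad\|\bE\|_U^2=\nu_g(U).
\end{equation}
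Here $\bS$ is a constant Hermitian matrix, and the columns of $\bE$ are multiples of eigenfunctions with nonzero eigenvalues. They are restrictions to $U$ of functions in the range of $\sR[g]\Sigma$. So they are $g$-fields in $U$ if $\Sigma$ is flat in $U$. None of the constants below depends on the number of columns.

An operator with a kernel $\bE_1(\x)\bS\bE_2(\mathbf y)^*$, $|\bS|\le1$, has trace norm at most $\|\bE_1\|\,\|\bE_2\|$. In particular, $\nu_g(V)\le\|\bE\|_V^2$ for $V\subset U$.

\begin{lemma}\label{lem nu}
$1^\circ$. If $\wt g=g$ outside $U$, then $|\cF(\wt g)-\cF(g)|\le C\nu_g(U)$ and $\nu_{\wt g}(U)\le C\nu_g(U)$.

$2^\circ$. Let $\fF$ be a family of subcubes of $Q$ of the same generation. Then
\begin{equation}\label{3.3}
\sum_{Q'\in\fF}\nu_g(3Q')\le3^d\nu_g(3Q).
\end{equation}
If this generation is at least $1$ and $\Sigma$ is flat in $3Q$, then
\begin{equation}\label{3.4}
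\sum_{Q'\in\fF}\nu_g(3Q')\le C(|\fF|/|Q|)^\tau\nu_g(3Q).
\end{equation}
\end{lemma}

\begin{proof}
Assertion $1^\circ$ follows from \eqref{3.1} and the identity $\chi_U\sR[\wt g]=\chi_U(I-\sG[\wt g]w)\chi_U\sR[g]$; see \eqref{1.4}. For $2^\circ$ we use \eqref{3.2} with $U=3Q$. The cubes $3Q'$ cover their union $V$ with multiplicity at most $3^d$, so the sum does not exceed $3^d\|\bE\|_V^2$. This gives \eqref{3.3}. Under the additional assumptions, $V\subset2Q$ and $|V|\le3^d|\fF|$, and we apply \eqref{1.7} to the columns of $\bE$.
\end{proof}

\subsection{The order of treating the cubes}
We shall change the coefficient in the cubes of a family one after another. Each change affects the fields everywhere, so the order matters.

\begin{lemma}\label{lem order}
Let $\fF$ be a finite family of disjoint cubes of equal volume. Suppose that to each coefficient $g$ that can occur in the process, and to each $Q\in\fF$, a number $\omega_g(Q)\ge0$ is assigned so that $\sum_{Q\in\fF'}\omega_g(Q)\le K|\fF'|^\tau$ for all $\fF'\subset\fF$. At each step, let us treat a remaining cube with the smallest $\omega_g(Q)$, where $g$ is the current coefficient. Then the sum of the selected values does not exceed $K\tau^{-1}|\fF|^\tau$.
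\end{lemma}

\begin{proof}
Let $v$ be the volume of a cube. When $M$ cubes remain, the selected value is at most $Kv^\tau M^{\tau-1}$. It remains to note that $\sum_{M=1}^{M_0}M^{\tau-1}\le\tau^{-1}M_0^\tau$.
\end{proof}

\subsection{Two known results}
The first is Krein's theorem \cite{Kr}, in the finite-dimensional case.

\begin{lemma}\label{lem krein}
Let $\mathcal L\subset\C^m$ be a subspace, and let $K:\mathcal L\to\C^m$ be a linear map such that $\langle Kx,x\rangle$ is real and $|Kx|\le k|x|$ for $x\in\mathcal L$. Then $K$ extends to a Hermitian matrix of norm at most $k$. The same holds over $\R$ for symmetric maps.
\end{lemma}

The second is the Meyers estimate up to the boundary.

\begin{lemma}\label{lem bdry}
There are $C$ and $\tau_1>0$, depending only on $d$, $b(\D)$, $\kappa$, and $\cO$, with the following property. If $g$ is admissible, $(u,h,F)$ is a $g$-triple, and $Q$ is a cube with edge $r\le1$, then
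\[
\|E\|_V^2\le C(|V|/|Q|)^{\tau_1}\cN(3Q)^2\quad\text{for every measurable }V\subset Q.
\]
\end{lemma}

We recall why the standard proof (see \cite{Me} and \cite[Chapter~6]{Gi}) applies. After scaling to $r=1$, we write $F$ in $3Q$ as the divergence of an $H^1$-function. Then $b(\D)^*g\,b(\D)u$ equals, in $3Q\cap\cO$, the divergence of a function whose $L_p(3Q)$-norm is at most $C\cN(3Q)$. The interior and boundary Caccioppoli inequalities use only the bound $\alpha_0\|\D v\|^2\le\|b(\D)v\|^2$ for $v\in H^1_0$. The complement of $\cO$ has uniformly positive density at the boundary points. So the Sobolev--Poincar\'e inequality gives a reverse H\"older inequality for $|\D u|$, and Gehring's lemma gives $\|\D u\|_{L_{p_1}(Q)}\le C\cN(3Q)$ for some $p_1\in(2,p]$.

\section{Replacement of the coefficient in one subcube}\label{s4}

\subsection{The alternative}
The next statement is the core of the paper.

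\begin{proposition}\label{prop alt}
For every $\theta>0$ there is $N\ge1$, depending only on $\theta$ and the problem data, with the following property. Let $Q$ be a cube, let $g$ be admissible with values in $\cM$ on $Q$, and let $\Sigma$ be flat in $3Q$. Then at least one of the following assertions is true.

\textup{(a)} There is a subcube $R$ of $Q$ of generation $N$ such that $\nu_g(3R)\le\theta\,2^{-Nd}\nu_g(3Q)$.

\textup{(b)} There are a subcube $R$ of $Q$ of generation at most $N$ and a coefficient $\wt g$, equal to $g$ outside $R$, such that $\cF(\wt g)\le\cF(g)$. In $R$, the function $\wt g$ takes values in $\cK$ and is constant on the subcubes of $Q$ of generation $N$.
\end{proposition}

We argue by contradiction. Suppose that for some $\theta$ and for each $k\ge3$ there are $Q_k$, $g_k$, $\Sigma_k$ for which both assertions fail with $N=2k^2$. Then $\nu_{g_k}(3Q_k)>0$, and we normalize $\Sigma_k$ so that $\nu_{g_k}(3Q_k)=|Q_k|$. By \eqref{3.3}, applied to $R$ and its subcubes of generation $2k^2$ in $Q_k$, the failure of (a) implies that
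\begin{equation}\label{4.1}
\nu_{g_k}(3R)\ge3^{-d}\theta|R|\quad\text{for all subcubes $R$ of $Q_k$ of generation at most }2k^2.
\end{equation}

\subsection{Choice of a scale}
Let $\bE_k$ and $\bS_k$ be as in \eqref{3.2} with $U=3Q_k$. Put $\bJ_k=g_k\bE_k$, and let $\bZ_k$ be the matrix with $2m$ rows obtained by placing $\bE_k$ above $\bJ_k$. Then $\|\bZ_k\|^2_{Q_k}\le5|Q_k|$.

Let $\mathsf M_j$ be the operator of averaging over the subcubes of $Q_k$ of generation $j$. The differences $(\mathsf M_{(i+1)k}-\mathsf M_{ik})\bZ_k$, $0\le i<k$, are mutually orthogonal. So for one of them the squared norm is at most $5|Q_k|/k$. For this $i$, there is a subcube $Q_k'$ of generation $ik$ such that
\[
\|\bZ_k\|^2_{Q_k'}+k\|(\mathsf M_{(i+1)k}-\mathsf M_{ik})\bZ_k\|^2_{Q'_k}\le10|Q_k'|.
\]

We map $Q_k'$ onto $\square$ by a translation and a dilation, and keep the notation $g_k$, $\bE_k$, $\bJ_k$, $\bZ_k$ for the transformed functions. Let $P_k$ be the operator in $L_2(R^*)$, $R^*:=3R_0$, with the kernel $\bE_k(\x)\bS_k\bE_k(\mathbf y)^*$. The change of variables divides the quantities $\nu_{g_k}$ and \eqref{3.1} by $|Q_k'|$. Since $ik\le k^2$, inequality \eqref{4.1} gives
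\begin{equation}\label{4.2}
\|P_k\|_{\fS_1}\ge3^{-d}\theta|R_0|.
\end{equation}
The failure of (b) gives
\begin{equation}\label{4.3}
\Tr P_k\st>0
\end{equation}
whenever $\st$ corresponds to a replacement of $g_k$ in $R_0$ by a $\cK$-valued function that is constant on the subcubes of $\square$ of generation $k^2$.

Let $\overline{\bZ}_k$ be the mean value of $\bZ_k$ over $\square$. We have $\|\bZ_k\|^2_\square\le10$, and the averages of $\bZ_k$ over the subcubes of generation $k$ differ from $\overline{\bZ}_k$ by $O(k^{-1/2})$ in $L_2(\square)$. By the Poincar\'e inequality on these subcubes,
\begin{equation}\label{4.4}
\|\varphi(\bZ_k-\overline{\bZ}_k)\|_{H^{-1}}\le C_\varphi(k^{-1/2}+2^{-k}),\qquad\varphi\in C_0^\infty(\square).
\end{equation}

\subsection{Reduction to $2m$ fields}
Adding zero columns, we may assume that $\bZ_k$ has at least $2m$ columns. The rank of $\overline{\bZ}_k$ is at most $2m$. So there is a matrix $V_k$ with $2m$ orthonormal columns such that $\overline{\bZ}_k(\mathbf 1-V_kV_k^*)=0$. The columns of $\bE_k(\mathbf 1-V_kV_k^*)$ are $g_k$-fields in $\square$. From \eqref{4.4} and \eqref{1.6} we get
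\[
\|\bE_k(\mathbf 1-V_kV_k^*)\|_{R^*}\to0.
\]
Therefore, if we replace $\bE_k$, $\bJ_k$, $\bS_k$ by $\bE_kV_k$, $\bJ_kV_k$, $V_k^*\bS_kV_k$, the operator $P_k$ changes by $o(1)$ in the trace norm. We make this replacement and pass to a subsequence. Now $\bE_k$ and $\bJ_k$ are $(m\times2m)$-matrices. By \eqref{4.4}, they converge weakly in $L_2(\square)$ to constant matrices $\bE^\circ$ and $\bJ^\circ$. Also, $\bS_k\to\bS$ with $|\bS|\le1$. Thus,
\begin{equation}\label{4.5}
\|P_k-P_k'\|_{\fS_1}\to0,\qquad\text{where $P_k'$ has the kernel }\bE_k(\x)\bS\bE_k(\mathbf y)^*.
\end{equation}

\subsection{The limit constitutive law}
Let $a\in\C^{2m}$, $E_k=\bE_ka$, $J_k=\bJ_ka$, $E^\circ=\bE^\circ a$, and $J^\circ=\bJ^\circ a$. Since $g_k(\x)\in\cM$ in $\square$, we have
\[
|J_k|^2+\mu_1\mu_2|E_k|^2\le(\mu_1+\mu_2)\langle J_k,E_k\rangle.
\]
We integrate over $R_0$ and use \eqref{1.9} and the weak lower semicontinuity of the norm. It follows that $\langle J^\circ,E^\circ\rangle$ is real and that the same inequality holds for $J^\circ$ and $E^\circ$. In other words,
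\[
\bigl|J^\circ-\tfrac12(\mu_1+\mu_2)E^\circ\bigr|\le\tfrac12(\mu_2-\mu_1)|E^\circ|.
\]
So the map $E^\circ\mapsto J^\circ-\frac12(\mu_1+\mu_2)E^\circ$ is well defined on the range of $\bE^\circ$. (In the real case its symmetry follows from \eqref{1.9} with two different vectors $a$.) By Lemma~\ref{lem krein},
\begin{equation}\label{4.6}
\bJ^\circ=g^\circ\bE^\circ\quad\text{for some }g^\circ\in\cM.
\end{equation}
Put $P^\circ:=\bE^\circ\bS(\bE^\circ)^*$. We distinguish two cases.

\subsection{The case $P^\circ=0$}
Let $O$ be the orthogonal projection of $\C^{2m}$ onto $(\ker\bE^\circ)^\perp$. Then $O\bS O=0$. By \eqref{4.6}, both $\bE_k(\mathbf 1-O)$ and $\bJ_k(\mathbf 1-O)$ tend to zero weakly. By \eqref{1.6} and the Rellich theorem, $\|\bE_k(\mathbf 1-O)\|_{R^*}\to0$. Hence, $\|P_k'\|_{\fS_1}\to0$. In view of \eqref{4.5}, this contradicts \eqref{4.2}.

\subsection{The case $P^\circ\ne0$}
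Let $g_\#$ be a pattern, and write its effective matrix as $g_\#^0=g^\circ+q$. Put $\wt g_k(\x)=g_\#(2^k\x)$ in $R_0$ and $\wt g_k=g_k$ outside $R_0$. Let $w_k=\wt g_k-g_k$, and let $\st_k$ be the corresponding operator \eqref{1.5}. For large $k$, inequality \eqref{4.3} applies to $\st_k$. We claim that, with $E_k=\bE_ka$ as above,
\begin{equation}\label{4.7}
\limsup_{k\to\infty}\bigl|(\st_kE_k,E_k)-|R_0|\langle qE^\circ,E^\circ\rangle\bigr|\le C|q|^2|E^\circ|^2,
\end{equation}
where $C$ does not depend on the pattern.

Let $E_k^\#$ be the periodic field from Subsection~\ref{ss per} with $e=E^\circ$, and let $J_k^\#=g_\#(2^k\x)E_k^\#$. Their weak limits are $E^\circ$ and $J^\circ+qE^\circ$. Put
\[
Y_k:=\Pi\chi_{R_0}(E_k^\#-E_k),\qquad X_k:=w_kE_k+\wt g_kY_k.
\]
Expanding $(\sG[\wt g_k]X_k,X_k)$ with the help of \eqref{1.3}, we obtain
\begin{equation}\label{4.8}
(\st_kE_k,E_k)=(w_kE_k,E_k)+2\re(w_kE_k,Y_k)+(\wt g_kY_k,Y_k)-(\sG[\wt g_k]X_k,X_k).
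\end{equation}
By the first relation in \eqref{1.8}, $Y_k=\chi_{R_0}(E_k^\#-E_k)+o(1)$ in $L_2(\R^d)$. So the sum of the first three terms on the right of \eqref{4.8} equals
\[
\int_{R_0}\bigl(\langle J_k^\#,E_k^\#\rangle+\langle J_k,E_k\rangle-2\re\langle J_k,E_k^\#\rangle\bigr)\,d\x+o(1).
\]
By \eqref{1.9}, this tends to $|R_0|\langle qE^\circ,E^\circ\rangle$. Next, $X_k=\chi_{R_0}(J_k^\#-J_k)+o(1)$. By the second relation in \eqref{1.8}, $\Pi X_k=\Pi\chi_{R_0}qE^\circ+o(1)$. Since $\sG=\Pi\sG\Pi$, the last term in \eqref{4.8} is at most $C|q|^2|E^\circ|^2+o(1)$ in absolute value. This proves \eqref{4.7}.

We apply \eqref{4.7} with $a$ running over an orthonormal basis of eigenvectors of $\bS$. Together with \eqref{4.5}, this yields
\begin{equation}\label{4.9}
\limsup_{k\to\infty}\Tr P_k\st_k\le|R_0|\Tr(qP^\circ)+C|q|^2|\bE^\circ|^2.
\end{equation}
The right-hand side is negative for $q=-tP^\circ$ with small $t>0$, and hence for all nearby $q$. If $t|P^\circ|\le\eta$, then $g^\circ-tP^\circ\in G(\cK)$ by Condition~\ref{cond}. So there is a pattern for which the right-hand side of \eqref{4.9} is negative. This contradicts \eqref{4.3} and completes the proof of Proposition~\ref{prop alt}.\qed

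\section{Replacement of the coefficient in the whole cube}\label{s5}

\subsection{A one-sided estimate}
We call $\wt g$ a \emph{$j$-replacement of $g$ in $Q$} if $\wt g=g$ outside $Q$, while in $Q$ the function $\wt g$ takes values in $\cK$ and is constant on the subcubes of generation $j$.

\begin{proposition}\label{prop one}
There are $C$ and $\delta_0>0$, depending only on the problem data, with the following property. Let $Q$ be a cube, let $g$ be admissible with values in $\cM$ on $Q$, and let $\Sigma$ be flat in $3Q$. Then for every $j\ge0$ there is a $j$-replacement $\wt g$ of $g$ in $Q$ such that
\[
\cF(\wt g)-\cF(g)\le C2^{-\delta_0j}\nu_g(3Q).
\]
\end{proposition}

We say that a pair $(j,e)$ is \emph{attainable} if for all $Q$, $g$, $\Sigma$ as in the proposition there is a $j$-replacement with $\cF(\wt g)-\cF(g)\le e\,\nu_g(3Q)$. By Lemma~\ref{lem nu}($1^\circ$), the pair $(0,C)$ is attainable. If $(j,e)$ is attainable, then so is $(j+1,e)$. Therefore, Proposition~\ref{prop one} follows from the next lemma.

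\begin{lemma}\label{lem half}
There is $j_0$, depending only on the problem data, such that the attainability of $(j,e)$ implies that of $(j+j_0,e/2)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem half}}
Let $Q$, $g_0$, $\Sigma$ be given, and let $\nu_0=\nu_{g_0}(3Q)$. By Lemma~\ref{lem nu}, there is $C_1$ such that
\begin{equation}\label{5.1}
\sum_{Q'\in\fF}\nu_g(3Q')\le C_1(|\fF|/|Q|)^\tau\nu_0
\end{equation}
for \emph{every} admissible $g$ equal to $g_0$ outside $Q$ and every family $\fF$ of subcubes of one generation $\ge1$. Take $\theta=\tau^2/(4C_1)$, let $N$ be given by Proposition~\ref{prop alt}, and put $\sigma=2^{-Nd}$. Choose an integer $i_0$ with $C_1\tau^{-1}(1-\sigma)^{i_0\tau}\le1/4$.

We change the coefficient in rounds $i=0,\dots,i_0-1$. At the beginning of round $i$, the part of $Q$ where no replacement has been made is the union of a family $\fF_i$ of subcubes of generation $1+iN$. The family $\fF_0$ consists of all subcubes of generation $1$.

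In round $i$ we treat the cubes $Q'\in\fF_i$ in the order prescribed by Lemma~\ref{lem order} with $\omega_g(Q')=\nu_g(3Q')$. When the turn of $Q'$ comes, the current coefficient $g$ equals $g_0$ in $Q'$, and $\Sigma$ is flat in $3Q'$. So Proposition~\ref{prop alt} applies to $Q'$. If (b) holds, we make the replacement in $R$ described there. Otherwise we take $R$ from (a) and make a $j$-replacement in $R$, using the attainability of $(j,e)$. In both cases $|R|\ge\sigma|Q'|$, and $\cF$ increases by at most $e\theta\sigma\nu_g(3Q')$. The subcubes of $Q'$ of generation $N$ that lie outside $R$ are included in $\fF_{i+1}$.

Thus, $|\fF_i|\le(1-\sigma)^i|Q|$. By \eqref{5.1} and Lemma~\ref{lem order}, the increase of $\cF$ in round $i$ is at most
\[
e\theta\sigma\,C_1\tau^{-1}(1-\sigma)^{i\tau}\nu_0.
\]
Since $(1-\sigma)^\tau\le1-\tau\sigma$, we have $\sigma\sum_{i\ge0}(1-\sigma)^{i\tau}\le\tau^{-1}$. So the increase over all rounds is at most $e\theta C_1\tau^{-2}\nu_0=e\nu_0/4$.

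Finally, we make a $j$-replacement in each cube of $\fF_{i_0}$, using the attainability of $(j,e)$ and the order of Lemma~\ref{lem order}. This increases $\cF$ by at most $eC_1\tau^{-1}(1-\sigma)^{i_0\tau}\nu_0\le e\nu_0/4$. The result is a $(j+j_0)$-replacement of $g_0$ in $Q$, where $j_0=1+i_0N$.\qed

\section{Construction of the effective coefficient}\label{s6}

In this section the block is the unit cube, and $\eps=2^{-j_*}$. The coefficient $g$ takes values in $\cM$ in $\square$, and we put $g=\mathbf 1$ outside $\square$.

\subsection{Cancellation of the errors}\label{ss acc}
Let $\rho\le1/2$ be a power of $1/2$. The cubes $\rho(z+\square)$, $z\in\Z^d$, are called \emph{$\rho$-cubes}. Let $\sP$ be the orthogonal projection onto the functions that are constant on the $\rho$-cubes and vanish outside $(-\rho^{-1},\rho^{-1})^d$.

\begin{proposition}\label{prop greedy}
Let $\delta_1=\min\{\delta_0,\tau\}/4$, and suppose that $\sqrt{2\eps}\le\rho$. Then there is a $j_*$-replacement $\wh g$ of $g$ in $\square$ such that
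\begin{equation}\label{6.1}
\|\sP(\sT[\wh g]-\sT[g])\sP\|\le C\rho^{-4d}\eps^{\delta_1}.
\end{equation}
The constant depends only on the problem data.
\end{proposition}

\begin{proof}
For an admissible $g'$ and a set $U$, put
\[
\cE[g']:=\sP(\sT[g']-\sT[g])\sP,\qquad\beta_{g'}(U):=\|\chi_U\sR[g']\sP\|^2_{\fS_2}.
\]
Note that $\|\cE[g']\|\le C$. The range of $\sP$ has an orthonormal basis of at most $C\rho^{-2d}$ normalized indicators (times unit vectors), whose squared $L_p$-norms equal $\rho^{-d\tau}$. Since $\sR[g']$ is bounded in $L_p$, the H\"older inequality gives
\begin{equation}\label{6.2}
\beta_{g'}(U)\le C\rho^{-3d}|U|^\tau.
\end{equation}
If $g''=g'$ outside $U$, then, by \eqref{1.5},
\begin{equation}\label{6.3}
\|\cE[g'']-\cE[g']\|_{\fS_1}\le C\beta_{g'}(U).
\end{equation}

Let $j=\lceil j_*/2\rceil$ and $H=2^j\eps\le\sqrt{2\eps}$. Let $\fF$ be the family of those subcubes $Q$ of $\square$ with edge $H$ for which $3Q$ lies in a single $\rho$-cube. Starting from $g$, we treat the cubes of $\fF$ in the order prescribed by Lemma~\ref{lem order} with $\omega_{g'}(Q)=\beta_{g'}(3Q)$. By \eqref{6.2}, that lemma applies with $K=C\rho^{-3d}$.

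Suppose that $g'$ is the current coefficient and $Q$ is the next cube. We take the \emph{current error} as the test operator: $\Sigma=\cE[g']$. It is flat in $3Q$, and $\nu_{g'}(3Q)\le\|\Sigma\|\beta_{g'}(3Q)\le C\beta_{g'}(3Q)$. Let $g''$ be the $j$-replacement of $g'$ in $Q$ given by Proposition~\ref{prop one}, and let $\Delta=\cE[g'']-\cE[g']$. Then
\[
\Tr\cE[g']\Delta=\cF(g'')-\cF(g')\le C\eps^{\delta_0/2}\beta_{g'}(3Q).
\]
By \eqref{6.2} and \eqref{6.3}, $\|\Delta\|^2_{\fS_2}\le C\rho^{-3d}H^{d\tau}\beta_{g'}(3Q)$. Consequently,
\[
\|\cE[g'']\|_{\fS_2}^2-\|\cE[g']\|^2_{\fS_2}=2\Tr\cE[g']\Delta+\|\Delta\|^2_{\fS_2}\le C\rho^{-3d}\eps^{2\delta_1}\beta_{g'}(3Q).
\]
Since $\cE[g]=0$, summation and Lemma~\ref{lem order} show that, after all cubes of $\fF$ have been treated, the Hilbert--Schmidt norm of the error is at most $C\rho^{-3d}\eps^{\delta_1}$.

The remaining part of $\square$ has measure at most $CH/\rho$. We fill it with a fixed matrix from $\cK$. By \eqref{6.2} and \eqref{6.3}, this changes the error by at most $C\rho^{-3d}(H/\rho)^\tau\le C\rho^{-4d}\eps^{\delta_1}$.
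\end{proof}

\subsection{The local bilinear estimate}

\begin{proposition}\label{prop local}
There is a $j_*$-replacement $\wh g$ of $g$ in $\square$ with the following property. Let $\varphi\in C_0^\infty(\square)$ be real-valued. Let $u,h\in H^1(\square)$, $F\in L_2(\square)$, and $E=h+b(\D)u$, and suppose that $b(\D)^*gE=F$ near $\operatorname{supp}\varphi$. Let $u',h',F',E'$ satisfy the same conditions with $\wh g$ in place of $g$. Then
\begin{equation}\label{6.4}
\Bigl|\int_\square\varphi^2\langle(\wh g-g)E,E'\rangle\,d\x\Bigr|\le C\eps^{\delta_2}\|\varphi\|^2_{C^2}\,\cN(\square)\cN'(\square),
\end{equation}
where $\cN$ is given by \eqref{2.4} with $r=1$. The constants $C$ and $\delta_2>0$ depend only on the problem data.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small, since otherwise any replacement will do. Choose $\rho$ comparable with $\eps^{\delta_1/(4d+1)}$. Then $\sqrt{2\eps}\le\rho\le1/2$, and we take $\wh g$ from Proposition~\ref{prop greedy}. The right-hand side of \eqref{6.1} is $O(\rho)$.

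We have $\varphi E=\sR[g]f$ with $f=(I-\Pi)\varphi E+\Pi g\varphi E$. Subtracting a constant, we may assume that $u$ has zero mean over $\square$. Since $(I-\Pi)b(\D)(\varphi u)=0$,
\[
(I-\Pi)\varphi E=(I-\Pi)\Bigl(\varphi h-\sum_l(D_l\varphi)b_lu\Bigr),\qquad b(\D)^*g\varphi E=\varphi F+\sum_l(D_l\varphi)b_l^*gE.
\]
By \eqref{1.2} and the Poincar\'e inequality, $\|f\|_{H^1}\le C\|\varphi\|_{C^2}\cN(\square)$. Outside $\square$ we have $f=\Pi(g-\mathbf 1)\varphi E$, whence $|f(\x)|\le C|\x|^{-d}\|\varphi E\|$ for $\x\notin(-2,2)^d$. Using the Poincar\'e inequality on the $\rho$-cubes as well, we obtain
\[
\|f-\sP f\|\le C(\rho+\rho^{d/2})\|\varphi\|_{C^2}\cN(\square)\le C\rho^{1/2}\|\varphi\|_{C^2}\cN(\square).
\]
In the same way, $\varphi E'=\sR[\wh g]f'$, where $f'$ obeys similar estimates. By \eqref{1.5}, the integral in \eqref{6.4} equals $((\sT[\wh g]-\sT[g])f,f')$. We replace $f,f'$ by $\sP f,\sP f'$ and use \eqref{6.1}. This gives \eqref{6.4} with $\delta_2=\delta_1/(8d+2)$.
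\end{proof}

\section{Proofs of Theorems~\ref{th main} and~\ref{th bil}}\label{s7}

\subsection{Proof of Theorem~\ref{th bil}}
We map each block onto $\square$ and define $\wh g$ in it by Proposition~\ref{prop local}, with $\eps/r$ in place of $\eps$. This definition does not involve $\cO$.

Let $0<s\le1$, and let $Q$ be a block. By mollifying an indicator, we find $\varphi\in C_0^\infty(Q\cap\cO)$ such that $0\le\varphi\le1$, $|\partial^\alpha\varphi|\le C(sr)^{-|\alpha|}$ for $|\alpha|\le2$, and $\varphi=1$ at the points of $Q\cap\cO$ whose distance from $\partial(Q\cap\cO)$ exceeds $sr$. Since $\cO$ is Lipschitz, the set $V=\{\x\in Q\cap\cO:\varphi(\x)\ne1\}$ satisfies $|V|\le Cs|Q|$. By \eqref{6.4} and scaling,
\[
\Bigl|\int_Q\varphi^2\langle(\wh g-g)E,E'\rangle\,d\x\Bigr|\le C(\eps/r)^{\delta_2}s^{-4}\cN(Q)\cN'(Q).
\]
By Lemma~\ref{lem bdry}, the corresponding integral over $Q\cap\cO$ with the factor $1-\varphi^2$ does not exceed $C\|E\|_V\|E'\|_V\le Cs^{\tau_1}\cN(3Q)\cN'(3Q)$. We sum over the blocks, use the Cauchy inequality, and take $s=(\eps/r)^{\delta_2/(4+\tau_1)}$. This proves \eqref{2.5} with $\delta=\delta_2\tau_1/(4+\tau_1)$.\qed

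\subsection{Proof of Theorem~\ref{th main}}
We take $\wh g$ from Theorem~\ref{th bil}. For $x\ge0$ we have
\begin{equation}\label{7.1}
|x-\zeta|\ge c(\phi)^{-1}\max\{x,|\zeta|\}.
\end{equation}
Let $\Phi\in L_2(\cO;\C^n)$ and $u=(A_D-\zeta I)^{-1}\Phi$. Then $(u,0,A_Du)$ is a $g$-triple. By \eqref{7.1} and the spectral theorem,
\begin{equation}\label{7.2}
\cN\le Cc(\phi)\bigl(|\zeta|^{-1/2}+r\bigr)\|\Phi\|_\cO.
\end{equation}
A similar bound holds for the $\wh g$-triple associated with $u'=(\wh A_D-\overline\zeta I)^{-1}\Phi'$. Testing the equation for $u$ with $u'$, and the equation for $u'$ with $u$, we get
\begin{equation}\label{7.3}
\bigl(((A_D-\zeta I)^{-1}-(\wh A_D-\zeta I)^{-1})\Phi,\Phi'\bigr)=\int_\cO\langle(\wh g-g)E,E'\rangle\,d\x.
\end{equation}
Now \eqref{2.2} follows from \eqref{2.5} and \eqref{7.2}.

To prove \eqref{2.3}, put $\wh u=(\wh A_D-\zeta I)^{-1}\Phi$ and $X=g\,b(\D)u-\wh g\,b(\D)\wh u$. Then $b(\D)^*X=\zeta(u-\wh u)$ in $\cO$. Let $h'\in H_0^1(\cO;\C^m)$, extended by zero. There is $v\in L_2(\cO;\C^n)$ with $\|v\|_\cO\le C\|h'\|$ such that $(\wh gh',b(\D)y)=(v,\wh A_D^{1/2}y)$ for all $y\in H_0^1(\cO;\C^n)$. This time we put
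\[
u'=-\wh A_D^{1/2}(\wh A_D-\overline\zeta I)^{-1}v,\qquad E'=h'+b(\D)u'.
\]
Then $b(\D)^*\wh gE'=\overline\zeta u'$ in $\cO$, so $(u',h',\overline\zeta u')$ is a $\wh g$-triple. By \eqref{7.1},
\[
\cN'\le Cc(\phi)\bigl(1+r|\zeta|^{1/2}\bigr)\|h'\|_{H^1}.
\]
Finally,
\begin{align*}
(X,h')&=(X,E')-\zeta(u-\wh u,u')\\
&=((g-\wh g)E,E')+(b(\D)(u-\wh u),\wh gE')-\zeta(u-\wh u,u')=((g-\wh g)E,E').
\end{align*}
Together with \eqref{2.5} and \eqref{7.2}, this gives \eqref{2.3}.\qed

\subsection{Proof of Corollary~\ref{cor main}}
For $1\le|\zeta|\le\eps^{-1}$ we use \eqref{2.2}. For $|\zeta|>\eps^{-1}$, the norm of each resolvent is at most $c(\phi)|\zeta|^{-1}\le c(\phi)\eps^{1/2}|\zeta|^{-1/2}$. If $\cO$ is bounded, then \eqref{7.3} remains true for $\zeta=0$. In this case $\cN\le C\|\Phi\|_\cO$ and $\cN'\le C\|\Phi'\|_\cO$, so \eqref{0.3} follows from \eqref{2.5}.\qed

\section{Special cases}\label{s8}

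In this section the domain $\cO$ is bounded.

\subsection{Smooth effective coefficients}

\begin{corollary}\label{cor smooth}
Let $0<\eta<\mu_1$. For every measurable $g:\R^d\to\cM$ and every $M\ge1$ there is a smooth function $g_M$ with values in $\cM(\mu_1-\eta,\mu_2+\eta)$ such that $|\nabla g_M|\le CM$ and the corresponding operator $A_{D,M}$ satisfies
\[
\|A_D^{-1}-A_{D,M}^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le CM^{-\delta'}.
\]
The constants $C$ and $\delta'>0$ do not depend on $g$ and $M$.
\end{corollary}

\begin{proof}
Take $\wh g$ from Corollary~\ref{cor main} with $\eps=M^{-1/2}$ and $\cK=\cM(\mu_1-\eta,\mu_2+\eta)$. Let $g_M$ be its mollification on the scale $\eps^2$. In each unit cube, $g_M$ differs from $\wh g$ on a set of measure $O(\eps)$. By \eqref{7.3} with $\zeta=0$, written for the pair $\wh g,g_M$, and by Lemma~\ref{lem bdry} with $r=1$, we have $\|\wh A_D^{-1}-A_{D,M}^{-1}\|\le C\eps^{\tau_1}$.
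\end{proof}

\subsection{Two isotropic materials}
Let $d\ge2$, $n=1$, and $b(\D)=\D$, and let $g$ be real and symmetric. Marino and Spagnolo \cite{MaS} showed that such coefficients are $G$-limits of isotropic ones. We obtain a version of this result with a rate.

\begin{corollary}\label{cor two}
There are numbers $0<\sigma_1<\sigma_2$, depending only on $d$, $\mu_1$, $\mu_2$, such that Theorem~\textup{\ref{th main}} and Corollary~\textup{\ref{cor main}} hold with $\wh g$ equal to $\sigma_1\mathbf 1$ or $\sigma_2\mathbf 1$ on each cell.
\end{corollary}

\begin{proof}
By Remark~\ref{rem real}, it suffices to check the real form of Condition~\ref{cond} for $\cK=\{\sigma_1\mathbf 1,\sigma_2\mathbf 1\}$. The effective matrix is continuous under almost everywhere convergence of uniformly elliptic coefficients. So $G(\cK)$ contains the effective matrices of all measurable periodic mixtures of the two materials.

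Let $\sigma_+$ and $\sigma_-$ be the arithmetic and harmonic means of $\sigma_1,\sigma_2$ with some volume fractions. By the theorem of Murat--Tartar and Lurie--Cherkaev (see \cite[Theorem~2.2.13]{Al}), $G(\cK)$ contains every symmetric matrix whose eigenvalues $\lambda_l$ lie in $[\sigma_-,\sigma_+]$ and satisfy
\[
\sum_l\frac1{\lambda_l-\sigma_1}\le\frac1{\sigma_--\sigma_1}+\frac{d-1}{\sigma_+-\sigma_1},\qquad
\sum_l\frac1{\sigma_2-\lambda_l}\le\frac1{\sigma_2-\sigma_-}+\frac{d-1}{\sigma_2-\sigma_+}.
\]
Let $\lambda_l\in[\mu_1/2,2\mu_2]$. Take $\sigma_1=s^{-1}$ and $\sigma_2=s$, and choose the fractions so that $\sigma_+=5\mu_2$. Then $\sigma_-\to0$ as $s\to\infty$, so the first inequality holds for large $s$. In the second one, the right-hand side minus the left-hand side equals $s^{-2}\bigl(5(d-1)\mu_2-\sum_l\lambda_l+o(1)\bigr)$. This is positive for large $s$, because $2d<5(d-1)$.
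\end{proof}

\subsection{A lower bound}
The next statement shows that a power of $\eps$ is the right form of the estimate.

\begin{proposition}\label{prop lower}
Let $n=1$ and $b(\D)=\D$. There is $c>0$ such that for every small $\eps$ one can find $g:\R^d\to\cM$ for which $\|A_D^{-1}-\wh A_D^{-1}\|_{L_2(\cO)\to L_2(\cO)}\ge c\eps$ for all $\cK$-valued $\wh g$ that are constant on the cells.
\end{proposition}

\begin{proof}
Let $a$ be a smooth nonconstant $1$-periodic function with values in $[\mu_1,\mu_2]$, and let $\psi$ be a periodic function such that $a(1+\psi')$ is constant. Put $s=2^{-j}\eps$, where $j\ge2$, and $g=a(x_1/s)\mathbf 1$. Fix $u_0\in C_0^\infty(\cO)$ equal to $x_1$ on a cube $\cO'$, and put $u=u_0+s\psi(x_1/s)\partial_1u_0$. A direct calculation shows that $F=A_Du$ is bounded uniformly in $s$ and vanishes in $\cO'$.

The function $\wh u=\wh A_D^{-1}F$ is bounded in $H^1(\cO)$. In each cell contained in $\cO'$ it solves a homogeneous equation with constant coefficients. Let $V$ be the union of the cubes $\frac12Q$, where $Q$ runs over these cells. By interior regularity, $\|\D^2\wh u\|_V\le C/\eps$. Consider the functions on $V$ that are affine on each cube of the grid of step $s$. The $L_2(V)$-distance from $\wh u$ to this space is at most $Cs^2/\eps=C2^{-j}s$. The distance from $u$ is at least $c's$, since $\psi$ is not affine on a period. It remains to fix a large $j$.
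\end{proof}

\section{Applications of the general results}\label{s9}

Here the domain $\cO$ is bounded, and $\wh g$ is the coefficient from Theorem~\ref{th bil}.

\subsection{Eigenvalues and the operator exponential}

\begin{proposition}
Let $\lambda_l$ and $\wh\lambda_l$ be the eigenvalues of $A_D$ and $\wh A_D$, listed in nondecreasing order with multiplicities. Then for all $l\ge1$ and $t>0$
\begin{gather*}
|\lambda_l-\wh\lambda_l|\le C(\eps/r)^\delta\lambda_l(1+r^2\lambda_l),\\
\|e^{-tA_D}-e^{-t\wh A_D}\|_{L_2(\cO)\to L_2(\cO)}\le C(\eps/r)^\delta(1+r^2t^{-1}).
\end{gather*}
The constant depends only on the problem data and $\cO$.
\end{proposition}

\begin{proof}
The forms of $A_D$ and $\wh A_D$ are comparable. Hence, so are the forms of their inverses, and so are $\lambda_l$ and $\wh\lambda_l$. By \eqref{2.5} and \eqref{7.3} with $\zeta=0$,
\[
|((A_D^{-1}-\wh A_D^{-1})\Phi,\Phi)|\le C(\eps/r)^\delta((A_D^{-1}+r^2I)\Phi,\Phi).
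\]
The minimax principle gives $|\lambda_l^{-1}-\wh\lambda_l^{-1}|\le C(\eps/r)^\delta(\lambda_l^{-1}+r^2)$, which is equivalent to the first estimate. For the second, we integrate \eqref{2.2} against $e^{-\zeta t}$ over the contour formed by the rays $\arg\zeta=\pm\pi/4$, $|\zeta|\ge t^{-1}$, and the arc $|\zeta|=t^{-1}$, $\pi/4\le\arg\zeta\le7\pi/4$.
\end{proof}

\subsection{Operators with lower order terms}
Consider the operator
\[
B_D=b(\D)^*g(\x)b(\D)+a(\x)^*b(\D)+b(\D)^*a(\x)+q(\x)
\]
with the Dirichlet condition and bounded measurable coefficients. Suppose that the spectrum of the Hermitian matrix $\mathbf g=\left(\begin{smallmatrix}g&a\\a^*&q\end{smallmatrix}\right)$ lies in $[\mu_1,\mu_2]$. For suitable $\mu_1,\mu_2$ this can always be achieved by adding a constant to $q$.

\begin{proposition}
For every $\eta\in(0,\mu_1)$ and $\eps\in(0,1]$ there is an operator $\wh B_D$ of the same form, whose matrix $\wh{\mathbf g}$ is constant on the cells and has spectrum in $[\mu_1-\eta,\mu_2+\eta]$, such that
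\[
\|B_D^{-1}-\wh B_D^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le C\eps^{\delta/2}.
\]
The constants $C$ and $\delta>0$ depend only on $d$, $b(\D)$, $\mu_1$, $\mu_2$, $\eta$, and $\cO$.
\end{proposition}

\begin{proof}
The operator $b_+(\D)u=\operatorname{col}(b(\D)u,0)$, with values in $\C^{m+n}$, satisfies \eqref{1.1}. We apply Theorem~\ref{th bil} to $b_+(\D)$ and $\mathbf g$, with $r$ as in Corollary~\ref{cor main}. For $u=B_D^{-1}\Phi$, put $h=\operatorname{col}(0,u)$ and $E=h+b_+(\D)u$. Then $b_+(\D)^*\mathbf gE=\Phi-a^*b(\D)u-qu$. So we obtain a $\mathbf g$-triple with $\cN\le C\|\Phi\|_\cO$. The same applies to $u'=\wh B_D^{-1}\Phi'$. It remains to use \eqref{2.5} and the identity $((B_D^{-1}-\wh B_D^{-1})\Phi,\Phi')=((\wh{\mathbf g}-\mathbf g)E,E')$.
\end{proof}

\end{document}
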